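# A comparison principle for the wave kinetic equation and uniqueness beyond blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded isotropic solutions of the wave kinetic equation of the three-dimensional cubic Schrödinger equation can blow up in finite time, and they continue as measures with a Bose–Einstein condensate. We study whether this continuation is unique. We show that solutions with convex densities satisfy a comparison principle in the order defined by decreasing convex test functions. We also show that convexity of the power $23/24$ of the density is propagated for all time. Hence each such datum, for instance each Gaussian, has exactly one global solution with convex density, and it depends continuously and monotonically on the datum, before and after condensation. As an application we construct the self-similar solutions that describe the growth of the condensate after blow-up.

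## 1 Introduction

The isotropic wave kinetic equation of the cubic Schrödinger equation in $\mathbb R^3$ reads
$$\partial_tf(t,x)=Q(f)(t,x),\qquad x=|{\bf k}|^2>0,\tag{1.1}$$
where, with $x_*=y+z-x$ and $W=x^{-1/2}\min\{\sqrt x,\sqrt y,\sqrt z,\sqrt{(x_*)_+}\}$,
$$Q(f)(x)=\iint_{\mathbb R_+^2}W\,\big[f(y)f(z)(f(x)+f(x_*))-f(x)f(x_*)(f(y)+f(z))\big]\,dy\,dz.\tag{1.2}$$
It is also the cubic part of the Boltzmann equation for Bose–Einstein particles with hard sphere interaction, and it is the part responsible for condensation [11, 18, 19].

Eq. (1.1) is locally well posed [7, 9]. Escobedo and Velázquez [7] proved blow-up in finite time and constructed global measure solutions that develop a Dirac mass at $x=0$. For Bose–Einstein particles the corresponding theory is due to Lu [13, 14, 15] and to Escobedo and Velázquez [8]. Its dependence on the interaction was analysed by Cai and Lu [2, 3] and by Luo and Liu [16].

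These global solutions are obtained by compactness, and their uniqueness is left open in [7]. Global well-posedness and stability results exist near Rayleigh–Jeans equilibria [6] and near the Kolmogorov–Zakharov spectrum [5, 20]. For second order models with a maximum principle, uniqueness persists after condensation [4, 12]. To our knowledge, no uniqueness theorem for (1.1) covers a solution that starts from bounded data and passes its blow-up time. We prove such a theorem here.

Put $dF=\sqrt xf\,dx$. The weak form of (1.1) with interacting condensate [7] is
$$\frac{d}{dt}\int\varphi\,dF_t=\iiint\frac{W}{\sqrt{yz}}\big[\varphi(x)+\varphi(x_*)-\varphi(y)-\varphi(z)\big]\,d^3F_t,\qquad\varphi\in C^2_c([0,\infty)),$$
with the integrand extended continuously to $[0,\infty)^3$. Since $\varphi(x)=\int_0^\infty\varphi''(R)(R-x)_+dR$, it suffices to test with $(R-x)_+$. Following [3, Lemma 3.1], add the three choices of the variable that plays the role of $x$. This gives a symmetric kernel $k_R$, which for $x\le y\le z$ and $u=(x+y-z)_+$ equals
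$$k_R(x,y,z)=\frac{(y-x-|z-R|)_+}{\sqrt{yz}}+\frac{\sqrt u}{\sqrt{xyz}}\big(\min\{R-u,\,z-y,\,z-R\}\big)_+.\tag{1.3}$$
The kernel is continuous on $[0,\infty)^3$ and $0\le k_R\le2$. It tends to $0$ pointwise as $R\to0$, and also when one argument tends to infinity. Define
$$G_F(R)=\int(R-x)_+\,dF(x),\qquad{\cal P}_F(R)=\frac13\iiint k_R\,d^3F.$$

**Definition 1.1.** A weakly continuous family $\{F_t\}_{t\ge0}$ of finite positive measures on $[0,\infty)$ with constant mass $M$ is a *solution* of (1.1) if
$$G_{F_t}(R)=G_{F_0}(R)+\int_0^t{\cal P}_{F_s}(R)\,ds\qquad\forall\,t\ge0,\ R>0.\tag{1.4}$$

We have $0\le\partial_tG_{F_t}\le M^3$. The lower bound is the *convex positivity* of [2, 3, 7, 14]. If $F_t$ is a solution, so is $\lambda F_{\lambda^2t}$.

**Notation.** Weak convergence is tested against bounded continuous functions. We write $F\prec\bar F$ if $G_F\le G_{\bar F}$ on $(0,\infty)$. The letter $C$ denotes constants, which are absolute unless stated otherwise. Throughout,
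$$q=\tfrac{23}{24},\qquad c=1-q=\tfrac1{24}.$$
A function $\phi\ge0$ is called *$q$-convex* if $\phi^q$ is convex.

**Convex Measures.** Let ${\cal C}$ be the set of finite measures $F=m\delta_0+\sqrt xf(x)\,dx$ with $m\ge0$ and $f\ge0$ convex on $(0,\infty)$. Such an $f$ is nonincreasing. Let ${\cal K}\subset{\cal C}$ be the subset where $f$ is $q$-convex. Both sets are weakly closed convex cones.

For $F\in{\cal C}$, the functions $R^{-3/2}F([0,R])$ and $R^{-5/2}G_F(R)$ are nonincreasing, and
$$\tfrac25R\,F([0,R])\le G_F(R)\le R\,F([0,R]),\qquad f(R)\le\tfrac32R^{-3/2}F([0,R]).\tag{1.5}$$
The function $G_F(R)/R$ increases from $F(\{0\})$ to the mass of $F$. A *convex solution* is a solution with $F_t\in{\cal C}$ for all $t$.

**Main Result.**

**Theorem 1.2.** (I) *Let $F_t,\bar F_t$ be convex solutions with $F_0\prec\bar F_0$. Then*
$$F_t\prec\bar F_t,\qquad F_t(\{0\})\le\bar F_t(\{0\})\qquad\forall\,t\ge0.$$
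*In particular, a convex solution is determined by its initial datum.*

(II) *Every $F_0\in{\cal K}$ has a unique convex solution. It stays in ${\cal K}$, and $F_0\mapsto F_t$ is weakly continuous on ${\cal K}$ for every $t$. If $F_0\ne0$, then $F_t(\{0\})>0$ for all large $t$. If $F_0=\sqrt xf_0\,dx$ with $f_0$ bounded, then the solution is bounded and classical for small $t$.*

(III) *Let $1<\nu<3/2$. Eq. (1.4) has a solution consisting of locally finite measures with $q$-convex densities, such that $dF_0=x^{1/2-\nu}dx$ and*
$$G_{F_t}(R)=\lambda^{\nu-5/2}\,G_{F_{\lambda^{2\nu-2}t}}(\lambda R)\qquad\forall\,\lambda>0.$$
*Its condensate is $F_t(\{0\})=m_\nu\,t^{(3-2\nu)/(4\nu-4)}$ with $0<m_\nu<\infty$.*

**Remark 1.3.** (1) The cone ${\cal K}$ contains the Gaussians $Ae^{-\beta|{\bf k}|^2}$, the Bose–Einstein distributions, $A(1+x)^{-s}$ with $s>3/2$, $A(1-x)_+^2$, and their sums, with or without a condensate. No smallness is required. By (II), every nonzero bounded datum in ${\cal K}$ passes through blow-up and condensation. Solutions with a vanishing initial seed of condensate converge to the same continuation.

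(2) Uniqueness is proved among convex solutions, not among all solutions of (1.4). The additional quadratic terms of the Boltzmann equation for bosons are not treated. The exponent $q$ is not optimized.

(3) The solutions in (III) are the post-collapse solutions predicted in [11, 18]. We do not address the self-similar profile before collapse.

(4) We use the two ideas of [3]. Convex positivity says that the symmetrized collision form is nonnegative on convex test functions. The new observation is that its linearization also preserves their convexity (Lemma 2.1). The summation over scales of [3, Lemma 3.3] and [15] then carries the comparison across the blow-up time (Lemma 2.3).

Comparing a solution with an accelerated copy is familiar from non-fattening results for mean convex fronts [1]. Propagating convexity of a power by a contact argument follows the tradition of [10]. A comparison principle also accompanies the density inequalities of [17], where it serves to prove condensation for quasilinear equations.

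Section 2 compares fluxes at contact points and proves a criterion for condensation. Section 3 propagates $q$-convexity. Theorem 1.2 is proved in Section 4.

## 2 Comparison of Fluxes and Onset of Condensation

For an integrable $f$ and $0\le y\le x$, put
$$S_y(x)=\int_y^xf(z)f(x+y-z)\,dz,\quad T_y(x)=\int_0^\infty f(y+t)f(x+t)\,dt,\quad V_y(x)=\int_y^xf,$$
$$A_y=S_y+2T_y,\qquad N_y=A_y-4fV_y,\qquad J(x)=\iint_{\mathbb R_+^2}f(x+s)f(x+t)f(x+s+t)\,ds\,dt.$$
Split (1.2) according to the smallest of the four energies.

- If it is $x$, the terms containing $f(x)$ cancel and $J(x)$ remains.
- If it is an outgoing energy, call it $y$. The other outgoing energy is $x+t$, and $x_*=y+t$.
- If it is $x_*$, rename it $y$. The outgoing energies are $z$ and $x+y-z$ with $y<z<x$.

This gives
$$Q(f)(x)=J(x)+\int_0^x\sqrt{y/x}\;P_y(x)\,dy,\qquad P_y(x)=f(y)N_y(x)+f(x)\big(S_y(x)-2T_y(x)\big).\tag{2.1}$$

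Let $\xi=(x+y)/2$. Then $A_y(x)=2\int_\xi^\infty f(\zeta)f(y+|\zeta-x|)\,d\zeta$. For convex decreasing $f$, differentiation in $x$ gives
$$\begin{aligned}-A_y'(x)&=2\int_\xi^\infty|f'(\zeta)|\,\big[f(y+|\zeta-x|)-f(\zeta)\big]\,d\zeta\ \ge0,\\ A_y''(x)&=2\int_\xi^\infty f''(\zeta)\,\big[f(y+|\zeta-x|)-f(\xi)\big]\,d\zeta.\end{aligned}\tag{2.2}$$
For $f(x)=(1+a-x)_+$ with $a\ge0$, the values of $S_y,A_y,V_y$ at $x=1$ are, with $\omega=1-y$,
$$S^0=\tfrac16\omega^3+a\omega^2+a^2\omega,\qquad A^0=S^0+a^2\omega+\tfrac23a^3,\qquad V^0=a\omega+\tfrac12\omega^2.\tag{2.3}$$
Finally we write
$${\cal D}\phi=\phi''(1)-\phi'(1)+\tfrac34\phi(1)=(x^{-1/2}\phi)''(1).$$

**Lemma 2.1.** *Let $F\in{\cal C}$ and $R>0$. Then $\psi(w)=\iint k_R(w,y,z)\,d^2F$ is convex on $[0,R]$ and on $[R,\infty)$.*

**Proof.** The function $\psi$ is continuous, and each value $\psi(w)$ depends continuously on $F$. The density of $F$ is a positive mixture of tents $\tau_\alpha(x)=(\alpha-x)_+$, and $\delta_0$ is a weak limit of normalized narrow tents. So we may assume $dF=\sqrt xf\,dx$ with $f$ smooth, convex and compactly supported.

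**Case 1:** $w>R$. The quantity $\sqrt w\,\psi(w)$ is the derivative of ${\cal P}_F(R)=\int_0^R(R-x)\sqrt x\,Q(f)\,dx$ with respect to $f(w)$. By (2.1),
$$\begin{aligned}\sqrt w\,\psi(w)={}&\int_0^R(R-y)\sqrt y\,A_y(w)\,dy\\&+2\int_0^R(R-x)\int_0^x\sqrt y\,(f(y)-f(x))\big[f(w+x-y)+f(w-x+y)\big]\,dy\,dx.\end{aligned}$$
The second term is nonnegative, nonincreasing and convex in $w$. It remains so after division by $\sqrt w$. By scaling, it is left to show that
$$\int_0^R(R-y)\sqrt y\;{\cal D}A_y\,dy\ge0\qquad\text{for }R<1.$$
By bilinearity we may replace $A_y$ by its symmetric bilinear form on two tents $\tau_\alpha,\tau_\beta$ with $\alpha\le\beta$.

We evaluate (2.2) at $x=1$. The kink of $\tau_\beta$ contributes at least $-(\alpha-\xi)_+$ to $A_y''$. If $\alpha\le1$, the kink of $\tau_\alpha$ contributes $(\alpha-\xi)_+$. Hence $A_y''\ge0$ and ${\cal D}A_y\ge0$.

If $\alpha=1+a>1$, the kink of $\tau_\alpha$ contributes $\omega/2-a$, so $A_y''\ge-2a$. Restricting the first integral in (2.2) to $\zeta<\alpha$ gives $-A_y'\ge\omega^2/2+2a\omega$. Also $A_y\ge A^0$. Therefore
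$${\cal D}A_y\ge-2a+2a\omega+\tfrac12\omega^2+\tfrac34a\omega^2+\tfrac32a^2\omega.$$
The right side is increasing and convex in $\omega\ge0$. For the weight $(R-y)\sqrt y$, the mean of $\omega$ is $1-3R/7\ge4/7$. By Jensen's inequality the mean of ${\cal D}A_y$ is at least $(8-30a+42a^2)/49$, which is positive.

**Case 2:** $w<R$. Order the two integration variables as $y<z$. From (1.3) we get $\psi=2(\psi_1+\psi_2+\psi_3)$, where
$$\psi_1(w)=\iint_{y<z}(y-w-|z-R|)_+f(y)f(z)\,dy\,dz,$$
$$\psi_2(w)=\int_0^w\sqrt{y/w}\,f(y)\,\Theta(w-y)\,dy,\qquad\Theta(d)=\int_0^\infty(d-|z-R|)_+f(z)\,dz,$$
$$\psi_3(w)=w\int_0^1\sqrt{1-\theta}\;U(\theta w)\,d\theta,\qquad U(d)=\int_0^d\!\int_{R+s}^\infty f(z)f(z-d)\,dz\,ds.$$
Here $\psi_1$ and $\psi_2$ come from the first term of (1.3), with $w<y$ and $y<w$ respectively. The term $\psi_3$ comes from the second, with $z-y=\theta w$.

The function $\psi_1$ is convex. Next, $\Theta(0)=\Theta'(0)=0$, and $\Theta''(d)=f(R+d)+f(R-d)$ is nondecreasing and at least $2f(R)$. Hence $\Theta'(d)\le d\,\Theta''(d)$, and
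$$\psi_2''(w)=\int_0^w\sqrt{\frac yw}\,f(y)\Big[\Theta''-\frac{\Theta'}w+\frac{3\Theta}{4w^2}\Big](w-y)\,dy\ge2f(R)^2\int_0^w\Big(\frac yw\Big)^{3/2}dy=\frac45wf(R)^2.$$
Finally, $U'\ge0$, and the only negative term of $U''(d)$ is $-f(R+d)f(R)$. So
$$\psi_3''(w)=\int_0^1\theta\sqrt{1-\theta}\,\big[2U'(\theta w)+\theta w\,U''(\theta w)\big]\,d\theta\ge-\tfrac{16}{105}wf(R)^2.$$
Thus $\psi''\ge0$. $\square$

**Lemma 2.2.** *Let $F,\tilde F\in{\cal C}$. Suppose that $D=G_F-G_{\tilde F}$ attains a positive maximum $\varepsilon$ at $R$.*

(I) *If $G_{\tilde F}(w)\le Kw^{3/2}$ for all $w$, then ${\cal P}_F(R)\le{\cal P}_{\tilde F}(R)+CK^2\varepsilon$.*

(II) *If $G_F\le(1+\eta)G_{\tilde F}$, then ${\cal P}_F(R)\le e^{3\eta}\,{\cal P}_{\tilde F}(R)$.*

**Proof.** For $0\le s\le1$ let $F^s=(1-s)\tilde F+sF\in{\cal C}$, with density $f^s$. Let $\psi_s\ge0$ be the function of Lemma 2.1 for $F^s$, and put $p(s)={\cal P}_{F^s}(R)$. Then
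$$p'(s)=\int\psi_s\,d(F-\tilde F),\qquad\int\psi_s\,dF^s=3p(s).$$
Since $\psi_s$ vanishes at infinity, Lemma 2.1 shows that it is a uniform limit of finite sums $\sum a_i(w_i-x)_+$ with $a_i\ge0$ whenever $w_i\ne R$. Consequently, for every finite signed measure $\mu$,
$$D\le G_\mu\ \text{ and }\ G_\mu(R)=\varepsilon\quad\Longrightarrow\quad p'(s)\le\int\psi_s\,d\mu.\tag{2.4}$$

(I) Let $M$ be the mass of $F$ and take $\mu=M(\delta_0-\delta_{\varepsilon/M})$. Then $G_\mu(w)=\min\{Mw,\varepsilon\}$, so (2.4) applies. For $y\le z$, formula (1.3) gives
$$k_R(0,y,z)-k_R(w,y,z)\le w\,(yz)^{-1/2}\,{\bf 1}_{\{|z-R|<y\}}.$$
Hence
$$p'(s)\le2\varepsilon\iint_{|z-R|<y<z}f^s(y)f^s(z)\,dy\,dz.$$
Since $D'(R)=0$, we have $F([0,R])=\tilde F([0,R])$. By (1.5), $\varepsilon\le\frac32G_{\tilde F}(R)$, and so $G_{F^s}(w)\le\frac52Kw^{3/2}$ for $w\ge R$. It follows that
$$F^s([0,w])\le CK\sqrt w,\qquad f^s(w)\le CK/w\qquad(w\ge R/2).$$
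On the domain of integration $z>R/2$. The part $z\le2R$ is at most $2f^s(R/2)\int_0^{2R}yf^s\,dy\le CK^2$. The part $z>2R$ is at most $R\int_{2R}^\infty f^s(z)f^s(z/2)\,dz\le CK^2$. Integrate in $s$.

(II) Where $D>0$ we have $D\le\eta G_{\tilde F}\le\eta G_{F^s}$. Thus $D\le\min\{\varepsilon,\eta G_{F^s}\}$, with equality at $R$. Choose $w_0\le R$ with $\eta G_{F^s}(w_0)=\varepsilon$. This minimum equals $G_\mu$ for
$$\mu=\eta\big(F^s|_{[0,w_0]}-F^s([0,w_0])\,\delta_{w_0}\big).$$
By (2.4) and $\psi_s\ge0$ we get $p'(s)\le3\eta\,p(s)$. $\square$

**Lemma 2.3.** *Let $F_t$ be a convex solution with $G_{F_{t_0}}(R)\ge\mu R>0$. Then*
$$F_t(\{0\})\ge\mu/2\qquad\forall\,t\ge t_0+CR/\mu^2.$$
*In particular, if $\sup_RR^{-3/2}G_{F_{t_0}}(R)=\infty$, then $F_t(\{0\})>0$ for every $t>t_0$.*

**Proof.** Put $m(t,r)=G_{F_t}(r)/r$, which is nondecreasing in both variables. In ${\cal P}_{F_t}(r)$ keep only the triples with $x\le r/4$, $r/2<y<3r/4$ and $7r/8<z<r$. Since $F_t([0,r/4])\ge m(t,r)/8$, we obtain
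$$\partial_tm(t,r)\ge2^{-10}\,m(t,r)\,\big(rf(t,r)\big)^2.\tag{2.5}$$

Let $0<\delta<\mu$, and suppose that $m(t_0+\tau,R/2)<\mu-\delta$. For $x\le R/2$ we have $m(t_0,x)\ge(x/R)^{3/2}\mu$ and $m(t_0+\tau,x)\le\mu$. So (2.5) and the monotonicity of $f$ give
$$\int_{t_0}^{t_0+\tau}\big(xf(t,x)\big)^2dt\le C\log(2R/x),\qquad0<x\le R.$$
On the other hand, for $t_0\le t\le t_0+\tau$,
$$\delta\le m(t,R)-m(t,R/2)\le\frac1R\int_0^Rx^{3/2}f(t,x)\,dx.$$
Integrating in $t$ and using the Cauchy–Schwarz inequality, we find $\delta\tau\le C\sqrt{\tau R}$. Hence $m(t,R/2)\ge\mu-\delta$ for $t\ge t_0+CR/\delta^2$.

Iterate with $R_k=2^{-k}R$ and $\delta_k=2^{-k/4}\mu/16$, $k\ge0$. The losses add up to less than $\mu/2$, and the times add up to $CR/\mu^2$. $\square$

## 3 Some Lemmas for Propagation of Convexity

By Minkowski's inequality, sums and positive mixtures of $q$-convex functions are $q$-convex. Products of nonincreasing $q$-convex functions are also $q$-convex. A positive $C^2$ function is $q$-convex if and only if $ff''\ge c(f')^2$.

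We work with the weight $b(x)=x^{-1/4}(1+x)^{-5/4}$. Let $X$ be the Banach space of continuous functions on $(0,\infty)$ with norm $\sup|f|/b$. Let $X_2$ consist of those $f$ with $(x\partial_x)^jf\in X$ for $j\le2$.

For $|f|\le b$ we have
$$|S_y|+2|T_y|\le Cb(x),\qquad|J|\le C\min\{1,b(x)/x\}.$$
So (2.1) shows that $Q$ is a bounded cubic map on $X$. More precisely, its trilinear form is bounded by $C\min\{1,\theta b\}$ times the product of the norms, where $\theta$ is a bounded function with $\theta(0+)=\theta(\infty)=0$. By scaling,
$$x\partial_xQ(f)=2Q(f)+Q'(f)[x\partial_xf].\tag{3.1}$$
Hence $|(x\partial_x)^jQ(f)|\le C\|f\|_{X_2}^3\,\theta b$ for $j\le2$.

In the next two lemmas $f\in X_2$ is positive and $q$-convex, and it has a contact point at $x=1$:
$$f(1)=a=1/\kappa,\qquad f'(1)=-1,\qquad f''(1)=c\kappa.$$
The linearization of $f''-c(f')^2/f$ at this point is
$${\cal E}\phi=\phi''(1)+2c\kappa\,\phi'(1)+c\kappa^2\phi(1).$$
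We have ${\cal E}f=0$, and ${\cal E}\phi\ge0$ for every $C^2$ function $\phi$ that is $q$-convex on $[1,\infty)$. Put
$${\cal M}\phi={\cal E}(x^{-1/2}\phi)={\cal D}\phi+2c\kappa\,\phi'(1)+c\kappa(\kappa-1)\phi(1).$$
Then
$${\cal M}(f\phi)=a\,{\cal D}\phi-2q\,\phi'(1)+q\,\phi(1).\tag{3.2}$$

Let $g=f$ on $[1,\infty)$, and let $g(1-s)=a(1+q\kappa s)^{1/q}$ for $0\le s\le1$. Thus $g^q$ continues $f^q$ to the left by its tangent. The function $g$ is $C^2$ and $q$-convex, and (3.2) also holds with $g$ in place of $f$. The function $|g'(1-s)|=(1+q\kappa s)^{c/q}$ is concave in $s$, and
$$1\le|g'(1-s)|^2\le1+2c\kappa s,\qquad a+s\le g(1-s)\le a+s+\tfrac12c\kappa s^2.\tag{3.3}$$

**Lemma 3.1.** *Form $N_y$ with the function $g$. Then*
$${\cal M}N_y\ge2a+4ay+2a^2\quad(0<y<1),\qquad{\cal E}Q(g)\ge0.$$

**Proof.** We form $S,T,V,A,N,P,J$ with $g$, drop the index $y$, and evaluate at $x=1$. Put $\omega=1-y$, $e=g(y)-a$ and $c_0=\int_1^\infty g^2$. Then $V'=a$, $V''=-1$ and
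$$S'=a^2-\sigma,\qquad\sigma=2\int_\xi^1|g'(\zeta)|\,[g(1+y-\zeta)-g(\zeta)]\,d\zeta.$$
By concavity of $|g'|$, the bracket is at most $2(\zeta-\xi)|g'(\xi)|$. Together with (3.3) this gives
$$\tfrac12\omega^2\le\sigma\le\tfrac12\omega^2(1+c\kappa\omega),\qquad\omega\le e\le\omega+\tfrac12c\kappa\omega^2.\tag{3.4}$$
Convexity gives $g(\zeta-\omega)\le g(\zeta)+e$ for $\zeta\ge1$. Therefore
$$T'\ge-\tfrac12a^2-ae,\qquad A'\ge-\sigma-2ae.\tag{3.5}$$

**Step 1.** By (3.2),
$${\cal M}N={\cal T}[g]+c\,\big[\kappa(\kappa-1)A+2\kappa A'-8a+4V\big],\tag{3.6}$$
where ${\cal T}[g]={\cal D}A+12a+4a^2-(4+3a)V$.

Let $h=g$ on $[1,\infty)$ and $h(x)=1+a-x$ on $[0,1]$. We claim that ${\cal T}[g]\ge{\cal T}[h]$.

The function $u=g-h$ is a positive mixture of tents $\tau_\alpha$ with $\alpha\le1$. For $x\ge1$,
$$A[g]=A[h]+S[u]+2\int_0^\omega u(y+t)\,[h(x-t)+h(x+t)]\,dt.$$
For two such tents, $S=\frac16(\alpha+\beta-x-y)_+^3$, so ${\cal D}S[u]\ge0$. Write $h(1+t)=a-t+v(t)$, where $v$ is convex and $v(0)=v'(0)=0$. Then
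$${\cal T}[g]-{\cal T}[h]={\cal D}S[u]+2\int_0^\omega u(y+t)\big(v''-v'+\tfrac34v\big)(t)\,dt.$$
Since $u$ is nonincreasing and $\omega\le1$,
$$\int_0^\omega u(y+t)v'(t)\,dt=\int_0^\omega v''(s)\int_s^\omega u(y+t)\,dt\,ds\le\int_0^\omega u(y+s)v''(s)\,ds.$$
This proves the claim.

We have $h(x)\ge(1+a-x)_+$, $\int_1^\infty h''=1$ and $\int_1^\infty(\zeta-1)h''\,d\zeta=a$. So (2.2) gives $A[h]''\ge\omega-2a$ and $-A[h]'\ge\omega^2/2$. Consequently
$${\cal T}[h]\ge\omega-\tfrac32\omega^2+a\big(10-4\omega-\tfrac32\omega^2\big)+a^2(4-3\omega)+\tfrac34A[h].\tag{3.7}$$
Moreover $h\le g\le|g'(0)|\,h$, so $A^0\le A[h]\le A\le(1+2c\kappa)A[h]$. Treating $\kappa\ge1$ and $\kappa<1$ separately, we find
$$\tfrac34A[h]+c\kappa(\kappa-1)A\ge\big(0.74+c\kappa(\kappa-1)\big)A^0.$$
By (2.3), (3.4) and (3.5),
$$\begin{aligned}\kappa(\kappa-1)A^0+2\kappa A'-8a+4V&\ge\big(\tfrac16-c\big)\kappa^2\omega^3-\tfrac16\kappa\omega^3-2c\kappa\omega^2-2\omega-\tfrac{22}3a-\tfrac23a^2\\&\ge\tfrac1{16}\kappa^2\omega^3-\tfrac94\omega-\tfrac{22}3a-\tfrac23a^2.\end{aligned}$$
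In the last line we used $c=\frac1{24}$ and $\frac14\kappa\omega^2\le\frac1{16}\kappa^2\omega^3+\frac14\omega$. Inserting these bounds into (3.6) yields
$${\cal M}N\ge0.9\,\omega-1.5\,\omega^2+0.12\,\omega^3+\frac{\kappa^2\omega^3}{384}+(4.9+4y)\,a+2a^2.$$
Since $a\kappa=1$, the arithmetic–geometric mean inequality gives
$$2.9\,a+\frac{\kappa^2\omega^3}{384}\ge3\Big(\frac{1.45^2}{384}\Big)^{1/3}\omega\ge0.52\,\omega.$$
As $1.42-1.5\,\omega+0.12\,\omega^2>0$ on $[0,1]$, the first assertion follows.

**Step 2.** We have $P_x(x)=0$, and $\partial_xP_y(x)=2c_0-2a^3$ at $x=y=1$. So (2.1) gives
$${\cal E}Q(g)={\cal E}J+2c_0-2a^3+\int_0^1\sqrt y\;{\cal M}P_y\,dy.\tag{3.8}$$
Differentiate $J(x)=\iint_{y,z>x}g(y)g(z)g(y+z-x)\,dy\,dz$ twice. The result is
$$J'\ge-2ac_0,\qquad J''=2c_0+a^3+\iint_{y,z>1}g(y)g(z)g''(y+z-1)\,dy\,dz.$$
Hence ${\cal E}J\ge(2-4c)c_0+a^3$.

Write ${\cal M}P=e\,{\cal M}N+\Sigma$, where $\Sigma=a\,{\cal M}N+{\cal M}\big(g\,(S-2T)\big)$. By (3.2),
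$$\begin{aligned}\Sigma={}&2a\,{\cal D}S-2(q-c)S'+(q-c)S+4T'-2T+c\kappa A\\&+(4+8q)a^2+4a^3-(3a+4q)\,aV.\end{aligned}$$
Besides (3.4) and (3.5) we use
$$S''=2\int_\xi^1g''(\zeta)\,[g(1+y-\zeta)-g(\xi)]\,d\zeta-2g(\xi)\ge-2g(\xi),\qquad S\ge S^0,$$
$$T-c_0=\int_0^\infty[g(y+t)-g(1+t)]\,g(1+t)\,dt\le aV,$$
$$a\,g(\xi)\le a^2+\tfrac12a\omega+\tfrac18c\omega^2,\qquad aV\le aV^0+\tfrac16c\omega^3.$$
Collecting powers of $a$ and discarding nonnegative terms, we obtain
$$\Sigma\ge\tfrac{13}{16}\omega^2-a(6\omega+\omega^2)+a^2\big(\tfrac{23}6-\tfrac{59}{12}\omega\big)+a^3\big(2-\tfrac32\omega\big)-2c_0.$$
By Step 1, $e\,{\cal M}N\ge a(6\omega-4\omega^2)+2a^2\omega$. Thus
$${\cal M}P\ge0.8\,\omega^2-5a\omega^2+a^2(3.8-3\omega)+a^3\big(2-\tfrac32\omega\big)-2c_0.$$
The integrals $\int_0^1\sqrt y\,\omega^j\,dy$ equal $\frac23,\frac4{15},\frac{16}{105}$ for $j=0,1,2$. Therefore (3.8) gives
$${\cal E}Q(g)\ge\big(0.12-0.77\,a+1.7\,a^2\big)+\big(\tfrac52c_0-\tfrac1{15}a^3\big).$$
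The quadratic has negative discriminant, and $c_0\ge a^3/3$ by convexity. $\square$

**Lemma 3.2.** *We have ${\cal E}Q(f)\ge0$.*

**Proof.** The function $r=f-g$ vanishes on $[1,\infty)$. We first check that it is convex.

On $(0,1)$ write $f=u^p$ and $g=\ell^p$ with $p=1/q$. Here $\ell$ is the tangent of the convex function $u$ at $1$. Then $1\le u/\ell\le u'/\ell'$, so
$$f''\ge p(p-1)u^{p-2}(u')^2\ge p(p-1)\ell^{p-2}(\ell')^2=g''.$$
Thus $r$ is a positive mixture of tents $\tau_\alpha$ with $\alpha\le1$.

Since $Q(f)$ is $C^2$, we may compute ${\cal E}Q(f)$ from the side $x\ge1$. There, substituting $f=g+r$ in (2.1) gives $Q(f)=Q(g)+I_1+I_2+I_3+I_4$ with
$$I_1=\int_0^1\sqrt{y/x}\;r(y)\,N_y[g](x)\,dy,\qquad I_2=\int_0^1\sqrt{y/x}\,\big(f(y)+g(x)\big)S_y[r](x)\,dy,$$
$$I_3=\frac1{\sqrt x}\int_0^1j(t)\,[g(x+t)+g(x-t)-2g(x)]\,dt,$$
$$I_4=\frac{2g(x)}{\sqrt x}\,Z(x),\qquad Z(x)=\int_0^1k(t)\,[g(x-t)-g(x+t)]\,dt.$$
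The kernels
$$j(t)=2\int_0^1\sqrt y\,f(y)\,r(y+t)\,dy,\qquad k(t)=\int_0^1\sqrt y\,r(y+t)\,dy$$
are bounded, nonnegative and nonincreasing.

By Lemma 3.1, ${\cal E}Q(g)\ge0$ and ${\cal E}I_1\ge2a\,k(0)$.

The function $S_y[r]$ is a positive mixture of the functions $(\alpha+\beta-x-y)_+^3$. So $I_2$ is $q$-convex, and ${\cal E}I_2\ge0$.

For $I_3$ it suffices to treat $j={\bf 1}_{[0,L]}$ with $L\le1$. Put $d(x,\theta)=(L-\theta\sqrt x)_+$. Then
$$I_3=\int_0^L\big[g(x+d(x,\theta))+g(x-d(x,\theta))\big]\,d\theta-2L\,g(x).$$
The function $(x,d)\mapsto[g(x+d)+g(x-d)]^q$ is jointly convex and even in $d$, hence nondecreasing in $d\ge0$. Since $d(x,\theta)$ is convex in $x$, the integrand is $q$-convex in $x$. As ${\cal E}g=0$, we get ${\cal E}I_3\ge0$.

Finally, $Z\ge0$, $Z'\le0$ and $Z''(1)\ge-k(0)\int_1^\infty g''=-k(0)$. By (3.2), ${\cal E}I_4\ge-2a\,k(0)$. Adding the five bounds proves the lemma. $\square$

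**Lemma 3.3.** *Let $f_0\in X$ be $q$-convex with finite mass. Then (1.1) has a solution $f\in C^1([0,\tau];X)$, where $\tau>0$ depends only on an upper bound for $\|f_0\|_X$. The measures $\sqrt xf(t,x)\,dx$ lie in ${\cal K}$, have constant mass, and satisfy (1.4).*

**Proof.** Local existence in $X$ follows from Picard's theorem. By (3.1), $X_2$ regularity persists on the same interval.

Let $f_0^\varepsilon(x)=\int\chi_\varepsilon(\lambda)f_0(\lambda x)\,d\lambda$, where $\chi_\varepsilon$ is a mollifier at $\lambda=1$. This function is $q$-convex and belongs to $X_2$. It tends to $f_0$ in $X$, because $x|f_0'(x)|\le2f_0(x/2)$. The solution of
$$f^\varepsilon(t)=f_0^\varepsilon+\varepsilon(1+t)\,b+\int_0^tQ(f^\varepsilon(s))\,ds$$
therefore converges to $f$ in $X$.

The weight $b$ is log-convex and $x|b'|\ge b/4$. Hence
$$b''+2c\kappa b'+c\kappa^2b\ge C^{-1}(x^{-2}+\kappa^2)\,b\qquad\forall\,x>0,\ \kappa\in\mathbb R.$$
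The collision integral and its first two $x\partial_x$ derivatives are $o(b)$ at both ends of $(0,\infty)$. So the inequalities
$$f^\varepsilon>0,\qquad w:=\partial_x^2f^\varepsilon-c\,(\partial_xf^\varepsilon)^2/f^\varepsilon>0$$
hold at $t=0$, and they hold for all $t\le\tau$ outside a fixed compact set.

Positivity persists on that set, since $Q(f^\varepsilon)\ge-C\|f^\varepsilon\|_X^2f^\varepsilon$ as long as $f^\varepsilon\ge0$. Suppose that $w$ first vanishes at $(t_1,x_1)$, so that $\partial_tw\le0$ there. Rescale the variable and the amplitude so that $x_1=1$ and the slope is $-1$. By Lemma 3.2, the collision term contributes a nonnegative amount to $\partial_tw$. The term $\varepsilon b$ contributes a positive amount, which is a contradiction. Letting $\varepsilon\to0$ shows that $f(t)$ is $q$-convex.

Since $W\le\min\{1,\sqrt{y/x}\}$, Gronwall's lemma with the weights $\min\{\sqrt x,n\}$ keeps the mass finite. Fubini's theorem gives (1.4). Dividing (1.4) by $R$ and letting $R\to\infty$ shows that the mass is constant. $\square$

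## 4 Proof of Theorem 1.2

**Part (I).** Write $G(t,R)=G_{F_t}(R)$, and likewise $\bar G$ and $\tilde G$. Let $M\le\bar M$ be the two masses. We may assume $M>0$.

We compare $F_t$ with modified copies $\tilde F_t$ of $\bar F_t$ of mass $\lambda\bar M$, where $\lambda>1$. Then $G-\tilde G$ vanishes at $R=0$ and tends to $-\infty$ as $R\to\infty$. So
$$\varepsilon(t)=\max_{R\ge0}\,(G-\tilde G)(t,R)$$
exists and is Lipschitz in $t$. For almost every $t$, $\varepsilon'(t)=\partial_t(G-\tilde G)(t,R)$ at any maximizer $R$.

Let $t_*$ be the supremum of the times at which $\sup_RR^{-3/2}\bar G(t,R)<\infty$, with $t_*=0$ if there are none.

**Step 1: up to $t_*$.** Take $\tilde F_t=\lambda\bar F_{\lambda^2t}$, which is a solution. On each compact subinterval of $[0,t_*/\lambda^2)$ we have $\tilde G\le KR^{3/2}$ for some $K$. Lemma 2.2 (I) gives $\varepsilon'\le CK^2\varepsilon$. Since $\varepsilon(0)=0$, it follows that $\varepsilon=0$.

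Letting $\lambda\to1$, we get $F_t\prec\bar F_t$ for $t<t_*$. By continuity this holds also at $t=t_*$, if $t_*$ is finite.

**Step 2: after $t_*$.** Shift time so that $t_*=0$. By Lemma 2.3, $\bar F_t(\{0\})>0$ for every $t>0$. Fix $\tau>0$ and take
$$\tilde F_t=\lambda\bar F_{\tau+\lambda^3t},\qquad e^{3\eta}=\lambda.$$
Then $\partial_t\tilde G=\lambda\,{\cal P}_{\tilde F_t}$. Also $F_0\prec\tilde F_0$, by convex positivity.

Suppose that $F_{t_0}\prec\tilde F_{t_0}$, and put $\tilde m=\tilde F_{t_0}(\{0\})>0$. Choose $r>0$ with $\tilde G(t_0,r)\le(1+\eta/2)\,\tilde mr$. For $t_0\le t\le t_1:=t_0+\eta\tilde mr/(2M^3)$,
$$G(t,R)\le\tilde G(t_0,R)+\tfrac12\eta\,\tilde mr.$$
Since $\tilde G(t,R)\ge\tilde G(t_0,R)\ge\tilde mR$, this gives $G\le(1+\eta)\tilde G$ for $R\ge r$. For $R<r$,
$$\frac{G(t,R)}R\le\frac{G(t,r)}r\le(1+\eta)\,\tilde m\le(1+\eta)\frac{\tilde G(t,R)}R.$$
So Lemma 2.2 (II) applies on $[t_0,t_1]$. At almost every time with $\varepsilon>0$ it gives
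$$\varepsilon'\le(e^{3\eta}-\lambda)\,{\cal P}_{\tilde F_t}(R)=0.$$
Hence $\varepsilon=0$ on $[t_0,t_1]$. The set of times with $\varepsilon=0$ is closed, so $F_t\prec\tilde F_t$ for all $t$.

Let $\tau\to0$ and $\lambda\to1$ to obtain $F_t\prec\bar F_t$. Dividing by $R\to0$ orders the condensates. Since $G_F$ determines $F$, uniqueness follows.

**Part (II).** Let $F\in{\cal K}$ have mass $M$ and density $f$, and let $0<\varepsilon<1$. Define $\Pi_\varepsilon F\in{\cal K}$ in two steps.

1. Remove the atom at $0$, and replace $f^q$ on $(0,\varepsilon)$ by its right tangent at $\varepsilon$. This lowers the density and bounds it by $2^{1/q}f(\varepsilon/2)$.
2. Restore the lost mass by adding a multiple of $(\varepsilon-x)_+^2$ to the density.

Then $\Pi_\varepsilon F$ has mass $M$ and agrees with $F$ on $(\varepsilon,\infty)$. By (1.5), the $X$ norm of its density is bounded in terms of $M$ and $\varepsilon$ only.

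Starting from $F_0$, apply alternately $\Pi_\varepsilon$ and the flow of Lemma 3.3 for a fixed time $\tau(M,\varepsilon)$. This defines $F_t^\varepsilon\in{\cal K}$ of mass $M$ for all $t\ge0$. For $R\ge r\ge\varepsilon$, the function $(R-x)_+-(r-x)_+$ is constant on $[0,\varepsilon]$, so its integral is not changed by $\Pi_\varepsilon$. Hence
$$G_{F^\varepsilon_t}(R)-G_{F^\varepsilon_t}(r)=G_{F_0}(R)-G_{F_0}(r)+\int_0^t\big[{\cal P}_{F^\varepsilon_s}(R)-{\cal P}_{F^\varepsilon_s}(r)\big]\,ds.\tag{4.1}$$
Here $0\le G(r)\le Mr$ and $0\le{\cal P}\le M^3$. Taking $r=\varepsilon$, we see that $G_{F^\varepsilon_t}(R)$ is Lipschitz in $t$ up to an error $O(M\varepsilon)$, and that
$$G_{F_t^\varepsilon}(R)\ge G_{F_0}(R)-M^3t-M\varepsilon.$$
The last bound gives tightness. So along a subsequence, $F^\varepsilon_t$ converges weakly for every $t$ to a weakly continuous family $F_t\in{\cal K}$ of mass $M$.

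Since $k_R$ is bounded and continuous, (4.1) passes to the limit. Letting $r\to0$ by dominated convergence gives (1.4). Uniqueness is Part (I).

The same compactness applies to the solutions with weakly convergent data in ${\cal K}$. Each limit is a convex solution, so uniqueness gives continuous dependence.

If $F_0\ne0$, Lemma 2.3 gives a positive condensate for all large $t$. If $f_0$ is bounded, then $f_0\in X$ by (1.5). By uniqueness, $F_t$ coincides for small $t$ with the solution of Lemma 3.3. That solution is bounded because $|Q(f)|\le C\|f\|_X^3$.

**Part (III).** For $n>0$ let $f_0^n=x^{-\nu}$ on $(0,n]$. Continue $(f_0^n)^q$ beyond $n$ by the positive part of its tangent. These densities define elements of ${\cal K}$, and they increase to $x^{-\nu}$ as $n\to\infty$.

Let $F^n_t$ be the solutions of Part (II). By Part (I), $G^n(t,R)=G_{F^n_t}(R)$ increases with $n$ to a limit $G\le\infty$. The scaling $f\mapsto\lambda^\nu f(\lambda^{2\nu-2}t,\lambda x)$ preserves solutions and maps $f_0^n$ to $f_0^{n/\lambda}$. By uniqueness,
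$$G(t,R)=\lambda^{\nu-5/2}\,G(\lambda^{2\nu-2}t,\lambda R).\tag{4.2}$$

We show that $G$ is finite. Put $K(t)=\sup_{R\ge1}R^{\nu-5/2}G^n(t,R)$. By (1.5), for $w\ge1$,
$$F^n_t([0,w])\le CKw^{3/2-\nu},\qquad f^n(t,w)\le CKw^{-\nu}.$$
Let $R\ge1$ and order the triples as $x\le y\le z$. Those with $z\le4R$ contribute at most $CK^3R^{9/2-3\nu}$ to ${\cal P}_{F_t^n}(R)$. If $z>4R$, then $k_R\ne0$ forces $y\ge z/2$, and
$$\sqrt{xyz}\;k_R\le2R\min\{\sqrt x,\sqrt R\}.$$
So for $L\ge4R$, the triples with $z>L$ contribute at most
$$CK^3R^{5/2-\nu}L^{2-2\nu}.\tag{4.3}$$
Since $\nu>1$, we conclude that $K(t)\le K(0)+C\int_0^tK^3\,ds$, with constants depending only on $\nu$. Thus $K$ is bounded on an interval $[0,t_0]$, uniformly in $n$.

By (4.2), $G$ is finite for all $t$. On each bounded time interval it is $O(R^{5/2-\nu})$ as $R\to\infty$. Hence $F^n_t$ converges vaguely on $[0,\infty)$ to a locally finite measure $F_t$ with $q$-convex density. The tail bound (4.3), applied after rescaling, allows us to pass to the limit in (1.4).

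Dividing (4.2) by $R$ and letting $R\to0$ gives $F_t(\{0\})=F_1(\{0\})\,t^{(3-2\nu)/(4\nu-4)}$. For large $t$ we have $F_t(\{0\})\ge F^1_t(\{0\})>0$ by Part (II). Therefore $m_\nu=F_1(\{0\})$ is positive. $\square$
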